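# Harmonic inversion as a convergent and optimal method for periodic orbit quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical eigenvalues and resonances are poles of a series $g(w)=\sum_nA_ne^{is_nw}$ which diverges where they lie. Harmonic inversion fits the terms with $s_n<L$ to a sum of poles, and the length needed is estimated as $4\pi\bar\varrho$, with $\bar\varrho$ the density of poles. We replace the fit by the leading singular vector of a $2\times2$ matrix. In any suitable domain of meromorphic continuation, the chordal error at every point is at most $\exp(2T-LM)$. Here $M$ is the height of the point in a conformal coordinate and $T$ is the Ahlfors–Shimizu characteristic of $g$. For every bound on $T$, no method using the same terms has a smaller worst-case error. For every series which is meromorphic in the plane we obtain locally uniform convergence, faster than any exponential in $L$ and without spurious poles. For arbitrary complex amplitudes we determine the sharp signal length. It is $8\bar\varrho$ for the level density of a two-dimensional billiard and $2\pi\bar\varrho$ for that of a three-dimensional one. The convergence theorem applies to the Riemann zeta function and to the three disk system.

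## 1. Introduction

In periodic orbit theory [1] the response function of a scaling system is a Dirichlet series

$$g(w)=\sum_nA_ne^{is_nw},\qquad w=x+iy. \tag{1}$$

It converges absolutely only above an entropy barrier, and the bound states and resonances are poles below that barrier. In practice only the orbits with $s_n<L$ are known. The problem is to continue $g$ from these finitely many terms.

Cycle expansions [2] do this when there is a symbolic code, and Riemann–Siegel type formulae [3] when there is a functional equation. Main, Mandelshtam, Wunner and Taylor [4] proposed a method which needs neither. They assume that $g$ is a sum of poles $d_k/(w-w_k)$ and fit its Fourier transform by filter-diagonalization [5]. Their evidence is numerical. Spurious frequencies are discarded by comparing two diagonalizations, and the required signal length

$$L\approx4\pi\bar\varrho(w) \tag{2}$$

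comes from counting parameters.

Later work has improved the numerics [6] or used more information. Cross-correlated sums [7] shorten the signal by adding observables. For real frequencies with positive weights, Stroschein, Castaldo and Reiher [8] give error bounds with a transition at $L=2\pi\bar\varrho$. Connes, Consani and Moscovici [9] obtain very accurate Riemann zeros numerically from the Weil quadratic form. None of these gives a convergence theorem for the general series (1).

There are also related results for power series. Padé approximants to meromorphic functions converge in capacity [10], but spurious poles can prevent uniform convergence of every diagonal subsequence [11]. Optimal continuation of holomorphic functions is treated in [12], and continuation with a bounded number of poles in [13, 14].

In this paper we solve the general problem, with three results.

* Theorem 1 gives a method with an explicit error bound at every point, and shows that it is exactly optimal. No expansion in poles is assumed. Multiple poles, clusters, and branch cuts outside the working domain are allowed.
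* Theorem 2 gives superexponential convergence for every series (1) that is meromorphic in the plane, with no growth condition.
* Theorem 3 replaces (2) by a smaller length and proves that this length is sharp.

We describe the solutions of an interpolation problem by an inner matrix, as in the work of Ball and Helton [15]. To our knowledge, the singular vector estimate, its optimality and the consequences drawn here are new.

The paper is organized as follows. Section 2 introduces the ansatz, and Section 3 derives the method and a finite algorithm. Section 4 treats convergence and the signal length. Section 5 discusses the two systems of [4].

## 2. The response function

### 2.1 General remarks

The standard example of (1) is

$$g(w)=i\sum_p\sum_{m\ge1}\frac{\ln p}{p^{m/2}}\,e^{iwm\ln p}=-i\,\frac{\zeta'}{\zeta}\Big(\frac12-iw\Big), \tag{3}$$

whose poles are the zeros and the pole of the Riemann zeta function. More generally, a *signal* is a complex measure $C$ on $[0,\infty)$ with $A=\int e^{-cs}\,d|C|<\infty$ for some $c\ge0$. We put

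$$g(w)=\int e^{isw}\,dC(s),\qquad S_L(w)=\int_{[0,L)}e^{isw}\,dC(s).$$

The entire function $S_L$ represents the data, and

$$|g-S_L|\le Ae^{-L(y-c)}\qquad(y\ge c). \tag{4}$$

Since $g$ has poles, we measure errors in the chordal metric

$$\chi(a,b)=\frac{|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}}.$$

For a nonzero $e\in\mathbb C^2$, let $[e]$ be the ratio of its first component to its second. Then $\chi([e],[e'])$ is the sine of the angle between the complex lines through $e$ and $e'$.

Let $\Omega$ be the region above a simple, piecewise smooth curve which coincides with a horizontal line outside a bounded set. By reflection at infinity, there is a conformal map $f$ of $\Omega$ onto the upper half-plane with $f(w)-w$ bounded. We write $M=\operatorname{Im}f$. The Green function is

$$G(w,z)=\ln\left|\frac{f(w)-\overline{f(z)}}{f(w)-f(z)}\right|,$$

and $\omega_w$ denotes harmonic measure at $w$. The Hardy space $H^2=H^2(\Omega)$ carries the equivalent norms $\|v\|_w^2=\int|v|^2d\omega_w$. We use the same notation for vectors, with the Euclidean norm on $\mathbb C^2$. Standard facts on these objects are in [16].

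If $g$ continues meromorphically to $\Omega$, its Ahlfors–Shimizu characteristic at $w$ is

$$T(w)=T(w;g)=\int_\Omega G(w,z)\,d\mu(z),\qquad d\mu=\frac1\pi\,\frac{|g'|^2}{(1+|g|^2)^2}\,dx\,dy .$$

The following facts are classical.

**Lemma 1.**

(a) *If $T$ is finite, there is a holomorphic vector $v_0=(P_0,Q_0)$ on $\Omega$ with $g=[v_0]$ and $|v_0|=e^{-T}\le1$.*

(b) *If $v=(P,Q)\in H^2\oplus H^2$ and $Q\not\equiv0$, then*

$$T(w;P/Q)\le\int\ln|v|\,d\omega_w-\ln|v(w)|\le\ln\frac{\|v\|_w}{|v(w)|}.$$

(c) *Let $g$ be meromorphic near $\overline\Omega$ and bounded at infinity in $\overline\Omega$. Let $w_k$ be its poles in $\Omega$, repeated according to order. Then*

$$T(w)\le\sum_kG(w,w_k)+\int\ln\sqrt{1+|g|^2}\;d\omega_w. \tag{5}$$

*Proof.* If $v$ is holomorphic and $g=[v]$, the Riesz measure $\frac1{2\pi}\Delta\ln|v|$ equals $\mu$ plus positive masses at the zeros of $v$.

For (a), choose $v$ without zeros. Then $\ln|v|+T$ is harmonic, so it equals $\operatorname{Re}\phi$ for a holomorphic $\phi$. Take $v_0=e^{-\phi}v$.

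For (b), the Poisson integral of $\ln|v|$ is a harmonic majorant of $\ln|v|$. Apply the Riesz decomposition and then Jensen's inequality.

For (c), take $Q=\prod_k(w-w_k)/(w-b)$ over the poles in $\overline\Omega$, with $b\notin\overline\Omega$. Apply (b) to $v=(gQ,Q)$ and the Poisson–Jensen formula to $Q$. ∎

### 2.2 The ansatz

We do not fit poles and amplitudes. We consider instead all numerators and denominators compatible with the data,

$$\mathcal M_L=\{(S_LQ+e^{iLw}F,\;Q):\ Q,F\in H^2\}.$$

The functions $S_L$ and $e^{iLw}$ are bounded on $\Omega$. Moreover $e^{iLw}H^2=\Theta H^2$, where $\Theta=e^{iLf}$ is inner and $|\Theta|=e^{-LM}$. Hence $\mathcal M_L$ is a closed subspace of $H^2\oplus H^2$.

The vector $v_0$ of Lemma 1(a) lies in $\mathcal M_L$. Indeed, $e^{-iLw}(P_0-S_LQ_0)$ is bounded for large $y$ by (4), and it is clearly bounded on the rest of $\Omega$.

For $w\in\Omega$ the set

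$$\mathcal E(w)=\{v(w):\ v\in\mathcal M_L,\ \|v\|_w\le1\}\subset\mathbb C^2$$

is an ellipsoid. Let $\sigma_1\ge\sigma_2$ be its semi-axes and $e_1$ the direction of the longer one, chosen arbitrarily if they are equal. Our approximation is

$$g_L(w)=[e_1]. \tag{6}$$

It depends only on $S_L$ and $\Omega$. In general it is not holomorphic in $w$, because the best vector $v$ is chosen anew at each point.

## 3. Singular vector method for harmonic inversion

### 3.1 Accuracy and optimality

**Lemma 2.** *There is a holomorphic $2\times2$ matrix $U$ on $\Omega$, unitary on the boundary, with $|\det U|=e^{-LM}$ and $\mathcal M_L=U(H^2\oplus H^2)$. The ellipsoid $\mathcal E(w)$ is the image of the unit ball under $U(w)$.*

*Proof.* We have

$$\mathcal M_L=\mathbf A(H^2\oplus H^2),\qquad \mathbf A=\begin{pmatrix}\Theta&S_L\\0&1\end{pmatrix}.$$

This closed subspace is invariant under multiplication by bounded holomorphic functions, and its values span $\mathbb C^2$. The Beurling–Lax theorem [16] therefore gives a $2\times2$ inner matrix $U$ with the same range as $\mathbf A$.

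It follows that $\mathbf A=UX$ and $U=\mathbf AX'$, where $X$ and $X'$ have entries in $H^2$. Their determinants lie in $H^1$ and are unimodular on the boundary, so both are bounded by 1. Their product is 1, so both are unimodular constants. Thus $|\det U|=|\Theta|$.

Finally, $\|Uu\|_w=\|u\|_w\ge|u(w)|$, with equality for constant $u$. This gives the last assertion. ∎

So $\sigma_1,\sigma_2$ are the singular values of $U(w)$, the vector $e_1$ is its leading left singular vector, and $\sigma_1\sigma_2=e^{-LM(w)}$.

**Theorem 1.** *Let $L>0$ and $w\in\Omega$.*

(i) *If $g$ continues meromorphically to $\Omega$, then*

$$\chi\big(g_L(w),g(w)\big)\le\exp\big(2T(w)-LM(w)\big). \tag{7}$$

(ii) *Suppose that $\sigma_1>\sigma_2$, and let $t>-\ln\sigma_1$. Consider all signals that agree with $C$ on $[0,L)$ and whose transforms $\tilde g$ continue to $\Omega$ with $T(w;\tilde g)\le t$. The values $\tilde g(w)$ form a dense subset of the disc*

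$$\chi\big(\,\cdot\,,g_L(w)\big)\le r_t,\qquad r_t^2=\frac{e^{2t}-\sigma_1^{-2}}{\sigma_2^{-2}-\sigma_1^{-2}}. \tag{8}$$

*If $g$ is a Dirichlet series, the same holds with $\tilde g$ restricted to Dirichlet series.*

The centre of the disc (8) does not depend on $t$. Hence $g_L(w)$ has the smallest possible worst-case error for all $t$ simultaneously, and no bound on $T$ has to be known in advance.

*Proof.* Let $e$ be a unit vector and put $\chi=\chi([e],g_L(w))$. The singular value decomposition gives

$$|U(w)^{-1}e|^2=(1-\chi^2)\,\sigma_1^{-2}+\chi^2\sigma_2^{-2}. \tag{9}$$

For (i) we may assume that $T$ is finite. Since $\|v_0\|_w\le1$, we have $v_0(w)\in\mathcal E(w)$. For $e=v_0(w)/|v_0(w)|$ this means $|U(w)^{-1}e|\le e^{T}$. By (9), both $\sigma_1^{-1}\le e^T$ and $\chi\le\sigma_2e^T$. Therefore

$$\chi\le e^{T}e^{-LM}/\sigma_1\le e^{2T-LM}.$$

The same argument applies to each $\tilde g$ in (ii), because $\mathcal M_L$ depends only on the data. It gives $|U(w)^{-1}e|\le e^t$, which by (9) is the inequality (8).

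Conversely, suppose that $\chi([e],g_L(w))<r_t$. Let $u$ be the unit vector in the direction of $U(w)^{-1}e$, and put $v=Uu$. Then $\|v\|_w=1$, $[v(w)]=[e]$ and $|v(w)|>e^{-t}$. Write $v=(S_LQ+e^{iLw}F,Q)$.

Finite sums of exponentials $e^{isw}$ with $s\ge0$ are dense in $H^2$. To see this, take a point $b$ with $\operatorname{Im}b<\inf_\Omega y$. The function $1/(w-b)$ maps $\Omega$ onto a bounded Jordan domain, so polynomials in it are dense by the theorems of Walsh and Carathéodory. Its powers are the integrals

$$\frac1{(w-b)^m}=\frac{(-i)^m}{(m-1)!}\int_0^\infty s^{m-1}e^{is(w-b)}\,ds, \tag{10}$$

which converge in $H^2$.

Now approximate $Q$ and $F$ by exponential sums $\tilde Q$ and $\tilde F$, where $\tilde Q$ has a nonzero constant term. Put

$$\tilde g=S_L+e^{iLw}\tilde F/\tilde Q .$$

For large $y$ a geometric series expands the second term as an absolutely convergent Dirichlet series with exponents $s\ge L$. So $\tilde g$ has the prescribed data. For a close approximation, $T(w;\tilde g)<t$ by Lemma 1(b), and $\tilde g(w)$ is as near to $[e]$ as we wish. ∎

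### 3.2 A finite algorithm

The bound (7) can be approached with a finite product of $2\times2$ matrices. Choose $Y>0$ and use the disc coordinate $z=(f-iY)/(f+iY)$. Starting from $h_0=S_L$, regarded as a power series in $z$, define

$$a_n=h_n(0),\qquad h_{n+1}=\frac1z\,\frac{h_n-a_n}{1+\bar a_nh_n},$$

$$U_N=\prod_{n=0}^{N-1}\frac1{\sqrt{1+|a_n|^2}}\begin{pmatrix}z&a_n\\-\bar a_nz&1\end{pmatrix},$$

with $n$ increasing from left to right. This recursion is the layer stripping algorithm of the $SU(2)$ nonlinear Fourier transform [17]. It uses the first $N$ Taylor coefficients of $S_L$ and $O(N^2)$ operations, and it never breaks down. Let $g_{L,N}(w)$ be the ratio of the components of the leading left singular vector of $U_N(z(w))$.

**Proposition 1.** *Let $\beta=\sup_\Omega(M-y)$. Suppose that $0<\delta<1$, $Y\delta>c+\beta$ and $N\le(1-\delta^2)LY/2$. Then*

$$\chi(g_{L,N},g)\le(1+\eta)^4|z|^Ne^{2T}+\eta,\qquad \eta=NA\,e^{L(c+\beta)-\frac23LY\delta^3}.$$

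*Proof.* On the disc $|z|\le r=(1-\delta)/(1+\delta)$ we have $M\ge Y\delta$, and hence $y\ge Y\delta-\beta$. Also

$$r^{-N}\le e^{LY(1-\delta^2)\operatorname{artanh}\delta}\le e^{LY(\delta-\frac23\delta^3)}.$$

By (4) and Cauchy's estimates, the Taylor polynomial $p$ of $S_L-g$ of degree $N-1$ satisfies $|p|\le\eta$ for $|z|\le1$.

The function $g+p$ has the same first $N$ coefficients as $S_L$. It equals $[v]$, where

$$v=\frac{(P_0+pQ_0,\;Q_0)}{1+\eta},\qquad (1+\eta)^{-2}e^{-T}\le|v|\le1 .$$

One step of the recursion replaces a vector $(P,Q)$ with $Q(0)\ne0$ and $P(0)/Q(0)=a_n$ by

$$(1+|a_n|^2)^{-1/2}\big((P-a_nQ)/z,\ \bar a_nP+Q\big).$$

The new vector is holomorphic, its second component is nonzero at $z=0$, and it is bounded by 1 by the maximum principle. Multiplying it by the $n$th factor of $U_N$ restores $(P,Q)$. Hence $v=U_Nu$ with $|u|\le1$.

Since $\det U_N=z^N$, the proof of (7) gives $\chi(g_{L,N},g+p)\le(1+\eta)^4|z|^Ne^{2T}$. Finally, $\chi(g+p,g)\le\eta$. ∎

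We have $|z|^2=1-4YM/|f+iY|^2$. Take $\delta=Y^{-1/4}$ and the largest allowed $N$, and let $Y\to\infty$. Then $\eta\to0$ and $|z|^N\to e^{-LM}$, so (7) is recovered. The proof also shows that errors in the computed Taylor coefficients merely add their absolute sum to $\eta$.

## 4. Poles by harmonic inversion

We now choose the domain. Put $w'=w-i(c+1)$ and $\xi=(w'-R)/(w'+R)$. For $\frac12<\lambda\le1$ let

$$\Omega_{R,\lambda}=\{0<\arg\xi<\pi/\lambda\},\qquad f=\lambda R\,\frac{1+\xi^\lambda}{1-\xi^\lambda}. \tag{11}$$

This is the half-plane $y>c+1$ with a circular segment attached below the chord $-R<w'<R$. For $\lambda=\frac23$ the segment is a half-disc. As $\lambda\to\frac12$, the domain fills the plane slit along the rays $w'\le-R$ and $w'\ge R$.

### 4.1 Convergence

Let $g$ be meromorphic in $\mathbb C$, and let $K$ be compact. For $\lambda=\frac23$ we have $M=2R/(3\sqrt3)$ at $w'=0$. By scaling there is thus an $R_0\ge c+1$ such that, for all $R\ge R_0$, both $|w'|<R$ and $M\ge R/3$ on $K$.

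Put $R_j=2^jR_0$ and $\epsilon_j=e^{-LR_j/6}$. Let $g^{(j)}_L$ be the approximation (6) for $\Omega_{R_j,2/3}$. The data select the domain by Lepski's comparison principle [18]. At each $w\in K$, take the largest integer $j\le L$ such that

$$\chi\big(g_L^{(i)}(w),g_L^{(j)}(w)\big)\le2\epsilon_i\qquad\text{for all } 0\le i\le j, \tag{12}$$

and call the corresponding value $\hat g_L(w)$. Only $S_L$, $c$ and $K$ enter this rule.

Let $\mathcal T(r)=\int_0^r\mu(|z|<t)\,dt/t$ be the usual characteristic of $g$ in the plane.

**Theorem 2.** *Let $g$ be meromorphic in $\mathbb C$, and put $E_L=\sup_K\chi(\hat g_L,g)$.*

(i) *For every $a>0$ we have $E_L\le e^{-aL}$ for all large $L$.*

(ii) *If $\mathcal T(r)=O(r^q)$ with $q>1$, then $E_L\le\exp(-bL^{q/(q-1)})$ for some $b>0$ and all large $L$.*

(iii) *If $\mathcal T(r)=O(r\ln r)$, then $E_L\le\exp(-e^{bL})$ for some $b>0$ and all large $L$.*

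*Proof.* We first bound $T$ on $K$ for the domain $\Omega_{R,2/3}$. This domain lies in the half-plane $\operatorname{Im}w'>-R$, so

$$G(w,z)\le\ln\left|\frac{w'-\overline{z'}+2iR}{w-z}\right| .$$

The integral of the right side over any horizontal line in that half-plane is at most $4\pi R$. Since $|g'|\le A/(y-c)$, the region $y>c+1$ contributes at most $4A^2R$ to $T(w)$.

On the half-disc we have $G\le\ln(4R/|w-z|)$. Its contribution is therefore at most

$$\int_0^{4R}\mu(|z-w|<t)\,\frac{dt}t\le C_1\big(1+\mathcal T(6R)\big).$$

Thus $T\le C_2(R+\mathcal T(6R))$ on $K$, with $C_2$ independent of $R$.

Suppose now that $j\le L$ and

$$12\,C_2\big(1+\mathcal T(6R_i)/R_i\big)\le L\qquad\text{for all } i\le j. \tag{13}$$

By (7), $\chi(g_L^{(i)},g)\le\epsilon_i$ on $K$ for all $i\le j$. So $j$ satisfies (12), and the selected index is at least $j$. Applying (12) to the selected index gives $E_L\le3\epsilon_j$.

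For fixed $j$, condition (13) holds for all large $L$, which proves (i). In case (ii) it allows $R_j$ to be comparable to $L^{1/(q-1)}$. In case (iii) it allows $R_j$ to be comparable to $e^{b'L}$ for a small $b'>0$. ∎

The exponent in (ii) cannot be improved. The series $\sum_n\exp(-n^{q/(q-1)})e^{inw}$ and its partial sum $S_L$ have the same data and obey a common bound $\ln|g|\le O(1+|w|^q)$. Yet at $w=0$ they differ by at least $\exp(-(L+1)^{q/(q-1)})$.

The poles are read off as follows. Suppose that $E_L\le\epsilon$, with $\epsilon$ small. The set $\{w\in K:\chi(\hat g_L(w),\infty)\le\epsilon\}$ contains every pole in $K$. Each of its points satisfies $\chi(g,\infty)\le2\epsilon$, so it lies within $O(\epsilon^{1/m})$ of a pole of some order $m$. Hence no pole is missed and none is spurious.

On a fixed circle in $K$ which avoids the poles, $|\hat g_L-g|=O(\epsilon)$. The moments

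$$m_j=\frac1{2\pi i}\oint w^j\,\hat g_L(w)\,dw \tag{14}$$

therefore have error $O(\epsilon)$. If the circle encloses one simple pole, $m_0$ approximates $d_k$ and $m_1/m_0$ approximates $w_k$ to that accuracy.

### 4.2 Required signal length

By (7), the point $w$ is resolved once $L$ exceeds $2T(w)/M(w)$. This explains the rule (2). In the half-plane $y>-H$ a real point has $M=H$, and real poles of constant density $\bar\varrho$ contribute $2\pi\bar\varrho H$ to (5). When this term dominates, $2T/M\approx4\pi\bar\varrho$. For a growing density the domains (11) do better.

Let $\bar\varrho(x)=\kappa|x|^\alpha$ with $\kappa,\alpha>0$. Let $\tau(w)$ be the smaller of 1 and the distance from $w$ to the poles. We consider signals with $A\le B$ whose transforms are meromorphic in $\mathbb C$ and satisfy two conditions, in which poles are counted with their orders.

* **(H1)** The number of poles with $|y|\le c$ and $a\le x\le b$ is at most $\int_a^b\bar\varrho\,dx+B(1+|a|+|b|)^\alpha$. The number of other poles with $|w|\le r$ is at most $B(1+r)$.
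* **(H2)** $|g(w)|\le\big(B(2+|w|)/\tau(w)\big)^B$ everywhere.

The poles need not be real or separated, and their residues may be complex. Define

$$\ell(W)=4\int_{-W}^W\frac{\bar\varrho(t)\,dt}{\sqrt{W^2-t^2}}=\gamma_\alpha\,\bar\varrho(W),\qquad \gamma_\alpha=\frac{4\sqrt\pi\;\Gamma\big(\frac{\alpha+1}2\big)}{\Gamma\big(\frac\alpha2+1\big)} . \tag{15}$$

We have $\gamma_\alpha<4\pi$, and in particular $\gamma_1=8$ and $\gamma_2=2\pi$. For $|x|<W$ put

$$\Phi(x)=\frac12\int_{|x|}^W\sqrt{r^2-x^2}\;\ell'(r)\,dr .$$

This is $W^{1+\alpha}$ times a positive function of $x/W$.

**Theorem 3.** *Let $L=\ell(W)$ and $0<\epsilon<1$.*

(i) *There is a $\lambda>\frac12$ such that, for all large $W$, the approximation (6) for $\Omega_{W,\lambda}$ satisfies*

$$\chi\big(g_L(w),g(w)\big)\le\exp\big(-\Phi(x)+\epsilon W^{1+\alpha}\big).$$

*This holds uniformly for all signals as above and all $w$ with $|x|\le(1-\epsilon)W$, $|y|\le c+1$ and $\tau(w)\ge e^{-\ln^2W}$.*

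(ii) *There is a $B$ such that, for all large $W$, two continuous signals satisfying the hypotheses with $c=1$ agree on $[0,L]$ and have the following property. Each transform has real simple poles in $[(1+\epsilon)W,(1+2\epsilon)W]$, with residues of modulus at least $W^{-B}$, at distance at least $1/(2\bar\varrho(W))$ from all poles of the other.*

In (i), (H2) gives $|g|\le e^{O(\ln^2W)}$ on circles where $\tau\ge e^{-\ln^2W}$. So the moments (14) on such circles are exponentially accurate in any window $|x|\le\theta W$ with fixed $\theta<1$, provided $\epsilon$ is small enough. By (ii), no method can in general resolve the poles just beyond $W$.

The proof uses a superposition of the kind introduced by Buyarov and Rakhmanov [19]. Related equilibrium problems describe which eigenvalues the Lanczos method finds [20]. Put

$$M_r(w)=\tfrac12\Big(y+\operatorname{Re}\sqrt{r^2-w^2}\Big),\qquad \Phi(w)=\int_0^WM_r(w)\,\ell'(r)\,dr ,$$

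with the principal root. This extends the previous definition of $\Phi$. We have

$$\max(y,0)\le M_r\le\max(y,0)+r/2 .$$

The function $M_r$ is harmonic off the real rays $|x|\ge r$ and vanishes on them. The substitution $u=\sqrt{t^2-r^2}$ shows that

$$M_r(w)=\frac{r+y}2+\frac1{2\pi}\int_r^\infty\ln\Big|1-\frac{w^2}{t^2}\Big|\,\frac{t\,dt}{\sqrt{t^2-r^2}} .$$

Integrating over $r$ gives

$$\Phi(w)=\Phi(0)+\frac{Ly}2+\int_0^\infty\ln\Big|1-\frac{w^2}{t^2}\Big|\,\nu(t)\,dt, \tag{16}$$

$$\nu(t)=\frac1{2\pi}\int_0^{\min(t,W)}\frac{t\,\ell'(r)\,dr}{\sqrt{t^2-r^2}} .$$

A beta integral and (15) give $\nu=2\bar\varrho$ on $[0,W]$. For $t\ge W$ the function $\nu$ decreases and stays above $L/2\pi$.

Let $G_W$ be the Green function of the plane slit along the real rays $|x|\ge W$, extended by zero on the rays. Put

$$V(w)=\int_{-W}^WG_W(w,t)\,\bar\varrho(t)\,dt .$$

The function $\Phi-LM_W+2V$ is bounded and vanishes on the rays. It is harmonic in the slit plane, because the Riesz masses on $(-W,W)$ cancel. Hence

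$$\Phi=LM_W-2V. \tag{17}$$

*Proof of (i).* By (11), we can fix $\lambda$ so close to $\frac12$ that

$$LM(w)\ge LM_W(x)-\tfrac\epsilon2W^{1+\alpha}$$

throughout the window for large $W$. By (7) and (17), it remains to prove that $T(w)\le V(x)+o(W^{1+\alpha})$. We use (5).

On the two boundary rays $|g|\le B$. Within distance 1 of the boundary arc there are $O(W^{1+\alpha})$ poles. By Beurling's estimate [16], the part of the boundary in any disc of radius $t$ has harmonic measure $O(t^{1/2})$ at $w$. Therefore

$$\omega_w(\tau<t)\le\min\big(1,\,O(W^{1+\alpha}t^{1/2})\big)\qquad(t<1).$$

By (H2), the integral in (5) is then $O(\ln W)$.

For the sum in (5), the inclusion of domains gives

$$G(w,w_k)\le G_W(w',w_k')\le O(1)+\ln^+\frac W{|w-w_k|}.$$

There are $O(W)$ poles in $\Omega$ outside the strip $|y|\le c$, and together they contribute $O(W\ln^2W)$.

In the strip, each unit interval contains $O(W^\alpha)$ poles. So for small $\theta$ the poles with $|\operatorname{Re}w_k-x|\le\theta W$ contribute

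$$O(W^\alpha\ln^2W)+O\big(\theta\ln(1/\theta)\big)\,W^{1+\alpha}.$$

For the remaining poles we use $G_W(w',z')=G_1(w'/W,z'/W)$. This function of the scaled variables is uniformly continuous on the relevant compact set, which avoids the diagonal. An upper Riemann sum and (H1) bound their contribution by $V(x)+o(W^{1+\alpha})$. Letting $\theta\to0$ completes the proof. ∎

### 4.3 Why a shorter signal cannot suffice

*Proof of Theorem 3(ii).* Let $n(t)=\int_0^t\nu$, and define $x_j$ by $n(x_j)=j$ for $j\ge1$. Put

$$D(w)=\prod_{j\ge1}\Big(1-\frac{w^2}{x_j^2}\Big),\qquad h(w)=\frac{e^{-\Phi(0)+iLw/2}}{D(w)},\qquad \delta=\frac1{6\bar\varrho(W)} .$$

Since $\nu\le2\bar\varrho(W)$, the zeros $\pm x_j$ are at least $3\delta$ apart for large $W$.

Let $\{n\}$ be the fractional part of $n$. By (16) and an integration by parts,

$$\ln|h|+\Phi=-\int_0^\infty\{n(t)\}\,\operatorname{Re}\Big(\frac1{t-w}+\frac1{t+w}-\frac2t\Big)\,dt .$$

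We have $\{n(t)\}\le\min(1,O(t^{1+\alpha}))$. Splitting the integral at $t=2|w|+2$ gives

$$\ln|h|=-\Phi+O\big(\ln(W+|w|)\big)\qquad(|y|\ge\delta). \tag{18}$$

Now let $|y|\le\delta$, with $w$ outside the open discs of radius $\delta$ about the zeros. Then

$$1\le\left|\frac{D(x+i\delta)}{D(w)}\right|\le\prod_{j,\pm}\Big(1+\frac{\delta^2}{|w\mp x_j|^2}\Big)^{1/2}=O(1).$$

Since $L\delta=O(1)$, equation (18) holds here too, with $\Phi$ evaluated at $x+i\delta$.

As $\Phi\ge0$, it follows that $|h|\le(W+|w|)^{O(1)}$ outside the discs. For $x\ge(1+\epsilon)W$ we have $\Phi(x+i\delta)=O_\epsilon(L\delta)=O_\epsilon(1)$. The function $(w-x_j)h$ has no zeros in the disc about $x_j$. By the minimum modulus principle, the residues of $h$ in $[(1+\epsilon)W,(1+2\epsilon)W]$ therefore have modulus at least $W^{-O(1)}$.

Choose a large integer $k$, independent of $W$, and put $h_1=W^{-k}(w+i)^{-k}h$. The coefficients of its principal parts have a bounded absolute sum. Also $h_1\to0$ on large circles passing between the discs, so $h_1$ is the sum of its principal parts.

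Let $g_1$ be the sum of the principal parts at $-i$ and at the points $\pm x_j$ with $j$ even. Put $g_2=g_1-h_1$. By (10), both are transforms of bounded continuous signals. Both satisfy (H2), and both satisfy (H1) because $\nu\le2\bar\varrho$. Their real poles interlace and are at least $3\delta$ apart. Each has poles in the stated interval, since $\nu\ge L/2\pi$ there.

Finally, $\Phi\ge Ly$ for $y\ge1$. So (18) gives $e^{-iLw}h_1=O(|w|^{-2})$ in that half-plane. Shifting the contour upwards in the Fourier inversion integral shows that the signal of $h_1=g_1-g_2$ vanishes on $[0,L]$. ∎

These two signals are continuous, and we do not claim that they come from dynamical systems. They show that any improvement on (15) must use further structure, such as the positivity used in [8] or the functional equation used in [3].

## 5. Periodic orbit quantization

### 5.1 The Riemann zeta function

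The function (3) has $\mathcal T(r)=O(r\ln r)$, as does the logarithmic derivative of any entire function with that growth, here $(s-1)\zeta(s)$. By Theorem 2(iii), the prime powers below $X$ determine all zeros in a fixed compact set, together with their multiplicities, with error $O(\exp(-X^b))$ for some $b>0$.

The Riemann hypothesis is not needed, and the algorithm uses neither the functional equation nor the mean staircase function. As in [4], this example illustrates the general method. Special methods compute Riemann zeros more efficiently.

### 5.2 The three disk scattering system

Consider three unit disks whose centres are at mutual distance $d$. The Gutzwiller sum without symmetry reduction is, up to a constant factor,

$$g(w)=\sum_\gamma(-1)^{m_\gamma}\,\frac{L_\gamma^\sharp\,e^{iwL_\gamma}}{|\det(I-P_\gamma)|^{1/2}} .$$

Here $L_\gamma$ is the length of the orbit, $L^\sharp_\gamma$ its primitive length, $m_\gamma$ its number of reflections and $P_\gamma$ its linearized Poincaré map.

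Chaubet and Petkov [21, Theorem 1] prove that this series continues meromorphically to $\mathbb C$, with simple poles, for smooth strictly convex obstacles satisfying the non-eclipse condition. For analytic boundaries they also show, using a theorem of Fried, that it is a constant multiple of the logarithmic derivative of a meromorphic function of finite order. Hence $g$ has finite order.

For three disks the non-eclipse condition is $d>4/\sqrt3$. This includes both values $d=6$ and $d=2.5$ studied in [4]. Theorem 2(ii) then shows that every semiclassical resonance, however broad, is obtained from the orbits shorter than $L$ with error $O(\exp(-bL^{1+\theta}))$, for some $b,\theta>0$. No spurious resonances appear, and the algorithm does not use the symbolic code.

The same theorem applies to the weighted sums used for diagonal matrix elements whenever they are meromorphic, since the residues are unrestricted.

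## 6. Conclusion

We have given a form of harmonic inversion which provably converges for every Dirichlet series that is meromorphic in the plane. In each domain it is optimal at every point for every bound on the characteristic.

Under (H1) and (H2), the required signal length is $4\pi$ times the arcsine average of the density over the spectral window. For a linear density this lowers (2) from $4\pi\bar\varrho$ to $8\bar\varrho$. When orbits proliferate exponentially, their number $\mathcal N$ is thereby reduced to about $\mathcal N^{2/\pi}$.

The results concern the poles of the given series and do not control corrections in $\hbar$. The terms of $S_L$ grow exponentially with the depth of the domain, so the fast rates require correspondingly precise orbit data and arithmetic. We have not tested the method numerically.
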